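\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\HH}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\gon}{gon}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Curves of canonical degree beyond $(\dim X)(2g-2)$]
{Zariski dense curves of canonical degree\\ beyond $(\dim X)(2g-2)$}
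\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a variety $X$ of general type, the curves outside a proper closed subset
are expected to satisfy $K_X\cdot C\le A(2g-2)+B$. Autissier, Chambert-Loir
and Gasbarri showed that one needs $A\ge\dim X$ in general. We show that
$A=\dim X$ also fails. In every dimension $d\ge2$ there is a simply connected
variety with ample canonical bundle and a Zariski dense sequence of curves
for which $K_X\cdot C-d(2g-2)$ grows like $g^{1/2}$ if $d\le 3$, and like
$g^{2/3}$ if $d\ge4$. For $d\ge3$ there is a variety of general type on which
no error term $o(g)$ suffices. We also show that $A<d-1$ fails for curves
whose gonality grows arbitrarily slowly.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. A \emph{curve} is reduced, irreducible and projective.
We write $g(C)$ for its geometric genus, $\gon(C)$ for the gonality of its
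normalization $\widetilde C$, and
\[
\chi(C)=2g(C)-2 .
\]
A set of curves is \emph{Zariski dense} if its union is. Let $X$ be a smooth
projective variety of general type. Call a real number $A$ \emph{admissible}
for $X$ if there are a real number $B$ and a proper closed subset
$Z\subset X$ such that
\begin{equation}\label{eq:conj}
K_X\cdot C\le A\,\chi(C)+B\qquad\text{for every curve } C\not\subset Z .
\end{equation}
It is conjectured that an admissible constant always exists
\cite[Conjecture~1]{ACG}.

\subsection*{Previous results}
The best lower bound for $A$ that I know of is the following.

\begin{known}[Autissier, Chambert-Loir, Gasbarri \cite{ACG}]
For every $d\ge2$ there are a smooth projective variety $X$ of dimension $d$
with $K_X$ ample, and a Zariski dense sequence of curves of genus tending to
infinity, with $K_X\cdot C=d\,\chi(C)$. Thus no $A<d$ is admissible for $X$.
\end{known}

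Their varieties are compact quotients of bounded symmetric domains, and they
prove that $A=d$ \emph{is} admissible for every such quotient, with $B=0$ and
$Z=\emptyset$. The original form of Vojta's conjecture \cite{V87} suggests
that $d+\eps$ might always be admissible. For surfaces this is stated as a
conjecture by Ciliberto and Roulleau \cite[\S5]{CR}, with the examples of
\cite{ACG} as the extremal case; see also \cite{Levin}. For \emph{smooth}
curves on minimal surfaces, Miyaoka \cite{Miy} proved \eqref{eq:conj} with
$A=3/2+\eps$.

\subsection*{New results}
We show that $A=d$ fails, by a power of the genus.

\begin{theorem}\label{thm:main}
Let $d\ge2$. Put $\theta=1/2$ if $d\le3$ and $\theta=2/3$ if $d\ge4$. There
are a simply connected smooth projective variety $X$ of dimension $d$ with
$K_X$ ample, a constant $c_0>0$, and a Zariski dense sequence of curves
$C_j\subset X$ with $g(C_j)\to\infty$, such that
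\[
K_X\cdot C_j\ \ge\ d\,\chi(C_j)+c_0\,g(C_j)^{\theta}\qquad\text{for all } j.
\]
In particular $A=\dim X$ is not admissible for $X$.
\end{theorem}

If $d\ge 3$ and $K_X$ is only required to be big, every sublinear error term
fails.

\begin{theorem}\label{thm:slow}
For every $d\ge3$ there is a smooth projective variety $X$ of general type
and dimension $d$ such that, for every function $\psi(g)=o(g)$, the curves
with
\[
K_X\cdot C>d\,\chi(C)+\psi(g(C))
\]
are Zariski dense in $X$.
\end{theorem}

So the $\eps$ in $d+\eps$ is necessary in every dimension $d\ge2$. We do not
decide whether $d+\eps$ is always admissible. Replacing $o(g)$ by a positive
multiple of $g$ in Theorem~\ref{thm:slow} would amount to disproving that
statement.

The motivation of \cite{ACG} was to show that Vojta's later prediction
$A=1+\eps$ \cite{V98} needs its hypothesis of bounded gonality. Their
examples are Shimura curves, whose gonality grows linearly with the genus
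\cite{Abr}. For $d\ge3$, we show that no growth of the gonality can be
allowed.

\begin{theorem}\label{thm:gon}
For every $d\ge3$ there is a smooth projective variety $X$ of dimension $d$,
with $K_X$ ample, having the following property. For all $A<d-1$, all $B$,
and every function $\lambda(g)\to\infty$, the curves with
\[
\gon(C)\le\lambda(g(C))\qquad\text{and}\qquad K_X\cdot C>A\,\chi(C)+B
\]
are Zariski dense in $X$.
\end{theorem}

\subsection*{Method and credit}
As in \cite{ACG}, we use translates of a totally geodesic curve. For
Theorem~\ref{thm:main} we take them in a toroidal compactification $(Y,D)$ of
a noncompact quotient. If such a curve has $s$ cusps, then
\[
K_Y\cdot C=d\,\chi(C)+(ds-D\cdot C).
\]
In a power of a modular curve the last term is a loss, as noted in
\cite{ACG}. We use products of Hilbert modular surfaces and a Siegel
threefold, and find a dense set of curves with \emph{every} cusp meeting $D$
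with multiplicity less than $d$. The last term is then a gain. For $d=2$ the
curves are components of Hirzebruch--Zagier curves, whose behaviour at the
boundary is classical \cite{HZ,vdG}. We compute what is needed directly, in
all dimensions at once.

Theorems~\ref{thm:slow} and~\ref{thm:gon} are proved in
Section~\ref{sec:klein}, independently of the rest. They are geometric
counterparts of two known facts about Vojta's conjecture: its exceptional set
must depend on $\eps$ (Vojta; Levin, McKinnon and Winkelmann \cite{LMW}), and
on the degree of the points (Levin \cite{Levin}, with the constant $3/2$).

\section{The variety}\label{sec:variety}

\subsection{Two building blocks}
Let $\HH$ be the upper half-plane and $\omega=(1+\sqrt5)/2$. We use two rings
$R$ with an involution $*$:
\begin{itemize}
\item[(H)] $R=\Z[\omega]$, with the trivial involution;
\item[(S)] $R=\mathrm M_2(\Z)$, with transposition.
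\end{itemize}
Let $\one$ be the unit of $R$ and let $\Lambda=\{\beta\in R:\beta^*=\beta\}$.
This is a lattice of rank $m=2$ in case (H) and $m=3$ in case (S). The
\emph{positive cone} in $\Lambda_\R$ consists of the totally positive,
respectively positive definite, elements. Let $\Omega\subset\Lambda_\C$ be
the set of points whose imaginary part lies in this cone. Put
\[
G=\{M\in \mathrm M_2(R): MJM^\dagger=J\},\qquad J=\smat01{-1}0,
\]
where $M^\dagger$ is the transpose of $M$ with $*$ applied to the entries.
Thus $G$ is $\SL_2(\Z[\omega])$ or $\Sp_4(\Z)$. It acts on $\Omega$, which is
$\HH^2$ or the Siegel half-space, by
$\smat PQUV z=(Pz+Q)(Uz+V)^{-1}$.

For $n\ge3$, the principal congruence subgroup $G(n)$ acts freely on
$\Omega$. Let $(Y_n,D_n)$ be the toroidal compactification of
$G(n)\backslash\Omega$, with its reduced boundary, defined by the following
fan $\Sigma$ in $\Lambda_\R$.
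\begin{itemize}
\item[(H)] The maximal cones are spanned by $\omega^{2j},\omega^{2j+2}$ for
$j\in\Z$. This is Hirzebruch's resolution. (All cusps are $G$-equivalent,
since $\Q(\sqrt5)$ has class number one.) Put $v_1=\one$ and $v_2=\omega^2$.
\item[(S)] The maximal cones are the $\GL_2(\Z)$-translates of the cone
spanned by $v_1=\smat1000$, $v_2=\smat0001$, $v_3=\smat1{-1}{-1}1$. This is
the Igusa, or second Voronoi, compactification.
\end{itemize}
In both cases $v_1,\dots,v_m$ is a basis of $\Lambda$ that spans a cone of
$\Sigma$, and
\begin{equation}\label{eq:one}
\one=v_1+\dots+v_{m-1}.
\end{equation}

We use the following standard facts; see \cite[Ch.~III]{AMRT},
\cite[Ch.~II]{vdG} and \cite{Hulek}.
\begin{itemize}
\item[(T1)] $Y_n$ is smooth and projective, $D_n$ has normal crossings, and
the action of $G$ extends to $(Y_n,D_n)$. The class $K_{Y_n}+D_n$ is the
pull-back of an ample class on the Baily--Borel compactification.
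\item[(T2)] Write $z=\sum z_iv_i$ and $u_i=\exp(2\pi\sqrt{-1}\,z_i/n)$. Near
every point $u=(0,\dots,0,\zeta)\in\C^m$ with $\zeta\ne0$, the map
$\Omega/n\Lambda\to Y_n$ extends to a local isomorphism under which $D_n$
becomes $\{u_1\cdots u_{m-1}=0\}$.
\end{itemize}
Fact (T2) describes the usual toric chart along the orbit of the cone
$\langle v_1,\dots,v_{m-1}\rangle$, which meets the positive cone by
\eqref{eq:one}. In this chart $dz_1\wedge\dots\wedge dz_m$ is a constant
multiple of $\bigwedge du_i/u_i$, so it generates $K_{Y_n}+D_n$.

\begin{lemma}\label{lem:ample}
In both cases, if $n$ is a sufficiently large multiple of $3$, then
$K_{Y_n}$ is ample and $\pi_1(Y_n)$ is finite.
\end{lemma}

\begin{proof}
In case (S), $K_{Y_n}$ is ample for $n\ge5$ by a theorem of Borisov; see
\cite[Corollary~0.3]{Hulek}.

In case (H) we have $\omega^{2j-2}+\omega^{2j+2}=3\omega^{2j}$. Hence each
component $E$ of $D_3$ has $D_3\cdot E=-3+2=-1$. So $-D_3$ is relatively
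ample over the Baily--Borel compactification. By (T1), there is $\eps_0>0$
such that $K_{Y_3}+D_3-\eps D_3$ is ample for $0<\eps\le\eps_0$. For $n=3r$,
the natural map $\pi:Y_n\to Y_3$ is finite. It is \'etale off the boundary
and raises the toric coordinates to the $r$-th power. Thus $\pi^*D_3=rD_n$
and $\pi^*(K_{Y_3}+D_3)=K_{Y_n}+D_n$. It follows that
\[
K_{Y_n}=\pi^*\bigl(K_{Y_3}+D_3-\tfrac1rD_3\bigr)
\]
is ample for large $r$.

In both cases $G(n)=\pi_1(Y_n\setminus D_n)$ surjects onto $\pi_1(Y_n)$. The
translation by $n\one$ lies in the kernel, because it is represented by the
boundary of a small disc $q\mapsto(q,\dots,q,1)$ in the chart (T2). So the
kernel is infinite. Now $G(n)$ is an irreducible lattice in $\SL_2(\R)^2$ or
$\Sp_4(\R)$. By Margulis's normal subgroup theorem \cite[Ch.~IV]{Mar}, its
infinite normal subgroups have finite index.
\end{proof}

\subsection{The product}
Fix $d\ge2$ and put $k=\lfloor d/2\rfloor$. If $d$ is even, take $k$ blocks
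of type (H). If $d$ is odd, take $k-1$ blocks of type (H) followed by one of
type (S). Fix $n$ as in Lemma~\ref{lem:ample}.

From now on $R,\Lambda,\Omega,G$ denote the products of the corresponding
objects over the $k$ blocks, and $\Gamma=G(n)$. Let $Y$ be the product of the
compactifications and $D$ its boundary. Then $\dim Y=d$, the bundle $K_Y$ is
ample, and $\pi_1(Y)$ is finite.

We regard real numbers as multiples of $\one\in R_\R$. In this way
$\SL_2(\R)$ acts on $\Omega$, and $\SL_2(\Z)\subset G$. We write $\Delta(n)$
for the principal congruence subgroup of level $n$ in $\SL_2(\Z)$.

\section{The curves}\label{sec:curves}

Let $p\equiv3\pmod{20}$ be a prime not dividing $n$. Then neither $-1$ nor
$5$ is a square modulo $p$. Each component of an element
$\beta=(\beta_1,\dots,\beta_k)\in\Lambda$ has a characteristic polynomial of
degree two over $\Z$. Call $\beta$ \emph{$p$-good} if
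\begin{itemize}
\item all these polynomials are irreducible modulo $p$, and
\item when $k\ge2$, those of $\beta_1$ and $\beta_2$ differ modulo $p$.
\end{itemize}
For such $\beta$, each subring $\F_p[\beta_i]$ of $R_i/pR_i$ is a field with
$p^2$ elements.

For any $\beta\in\Lambda$ put
\[
M_\beta=\begin{pmatrix}1&\beta\\0&p\end{pmatrix},\qquad
\varphi_\beta:\HH\to\Omega,\quad
\varphi_\beta(\tau)=M_\beta(\tau\one)=\frac{\tau\one+\beta}{p}.
\]
We have $M_\beta JM_\beta^\dagger=pJ$. For $\sigma=\smat abce\in\SL_2(\R)$
and $\beta,\beta'\in\Lambda$, direct multiplication gives
\begin{equation}\label{eq:mat}
M_\beta\,\sigma M_{\beta'}^{-1}=
\begin{pmatrix}
a+c\beta& p^{-1}\bigl(b+e\beta-(a+c\beta)\beta'\bigr)\\
pc& e-c\beta'
\end{pmatrix}.
\end{equation}
This matrix preserves $J$, so it lies in $G$ as soon as its entries lie in
$R$.

For the rest of this section fix a $p$-good $\beta$, and set
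\[
\Delta=\{\sigma\in\SL_2(\R): M_\beta\,\sigma M_\beta^{-1}\in\Gamma\}.
\]

\begin{lemma}\label{lem:group}
The group $\Delta$ is a subgroup of $\Delta(n)$ of index
\[
N=\begin{cases}p(p-1)&\text{if } k=1,\\ p(p^2-1)/2&\text{if } k\ge2.\end{cases}
\]
All its cusps have width $np$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:Delta}
\Delta=\bigl\{\smat abce\in\Delta(n):
c\beta^2+(a-e)\beta-b\in pR\bigr\}.
\end{equation}
The matrix $M_\beta$ is invertible over $R[1/p]$, and $p\nmid n$. So
conjugation by $M_\beta$ preserves congruence to the identity modulo $n$.
With \eqref{eq:mat}, this proves the inclusion $\supset$.

Conversely, let $\sigma\in\Delta$. Its entries lie in
$R[1/p]\cap\R\one=\Z[1/p]$, and $\sigma\equiv1\pmod n$. Since $a+c\beta\in R$
and $\one,\beta$ are linearly independent modulo $p$, we get $a,c\in\Z$. The
lower right entry of \eqref{eq:mat} then gives $e\in\Z$. The upper right
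entry gives $b\in\Z$ and the stated congruence. This proves
\eqref{eq:Delta}.

The group $\Delta(n)$ surjects onto $\SL_2(\F_p)$, and $\Delta$ is the
preimage of the subgroup $H$ defined by the congruence in \eqref{eq:Delta}.
If $k=1$, then $H$ is the stabilizer of $\beta\in\F_{p^2}\setminus\F_p$ for
the action $x\mapsto(b+ex)/(a+cx)$. This action on $\F_{p^2}\setminus\F_p$ is
transitive, so $H$ has index $p^2-p$ and order $p+1$. If $k\ge2$, then for an
element of $H$ the polynomial $cx^2+(a-e)x-b\in\F_p[x]$ is divisible by two
distinct monic irreducible quadratics. It is therefore zero, and
$H=\{\pm1\}$. This gives the index.

The stabilizer of a cusp in $\Delta(n)$ is generated by an
$\SL_2(\Z)$-conjugate of $\smat1n01$. This generator has order $p$ modulo
$p$, while $p\nmid|H|$. So the stabilizer in $\Delta$ is generated by its
$p$-th power.
\end{proof}

Let $V$ be the smooth compactification of $\Delta\backslash\HH$ and let $s$
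be its number of cusps. Let $\mu$ be the index of the image of $\Delta(n)$ in
$\PSL_2(\Z)$. The group $\Delta$ is torsion free, so the usual genus formula
and Lemma~\ref{lem:group} give
\begin{equation}\label{eq:count}
\chi(V)+s=\frac{\mu N}{6},\qquad s=\frac{\mu N}{np}.
\end{equation}
The map $\varphi_\beta$ induces a map
$f:\Delta\backslash\HH\to\Gamma\backslash\Omega$.

\begin{proposition}\label{prop:degree}
The map $f$ extends to a morphism $f:V\to Y$, and
\[
\deg f^*D=(d-k)s,\qquad \deg f^*(K_Y+D)=d\,(\chi(V)+s).
\]
Consequently $\deg f^*K_Y=d\,\chi(V)+ks$.
\end{proposition}

\begin{proof}
Consider a cusp $\sigma\infty$, where $\sigma=\smat abce\in\SL_2(\Z)$. The
pair $(a,c)$ is nonzero modulo $p$. Hence $a+c\beta_i$ is a nonzero element
of the field $\F_p[\beta_i]$, for every $i$. We can therefore choose
$\beta_i'\in\Z[\beta_i]$ with
\[
(a+c\beta_i)\beta_i'\equiv b+e\beta_i\pmod p .
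\]
Then $\beta'=(\beta_i')$ lies in $\Lambda$, and
$\delta=M_\beta\,\sigma M_{\beta'}^{-1}$ lies in $G$ by \eqref{eq:mat}.
Moreover
\begin{equation}\label{eq:move}
\varphi_\beta(\sigma\tau)=\delta\,\varphi_{\beta'}(\tau).
\end{equation}
By (T1), $\delta$ acts as an automorphism of $(Y,D)$. So the behaviour of $f$
at this cusp is that of $\varphi_{\beta'}$ at $\infty$.

By Lemma~\ref{lem:group}, $q=\exp(2\pi\sqrt{-1}\,\tau/np)$ is a local
parameter of $V$ at the cusp. Consider a block of dimension $m$. By
\eqref{eq:one}, in the chart (T2) the map $\varphi_{\beta'}$ is
\[
q\longmapsto(\zeta_1q,\dots,\zeta_{m-1}q,\zeta_m),
\]
where the $\zeta_i$ are roots of unity. It extends to $q=0$, and it meets the
boundary of this block with multiplicity $m-1$. Summing over the blocks, we
find that $f^*D$ has multiplicity $d-k$ at every cusp.

For the second formula, let $\eta$ be a nonzero translation invariant
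holomorphic $d$-form on $\Lambda_\C$. At the point $\tau\one$, the derivative
of $\sigma\in\SL_2(\R)$ acting on $\Omega$ is the scalar $(c\tau+e)^{-2}$.
The derivatives of $M_\beta$ and $M_{\beta'}$ are the scalar $1/p$. Thus, for
$\delta=M_\beta\,\sigma M_{\beta'}^{-1}$,
\begin{equation}\label{eq:factor}
\delta^*\eta=(c\tau+e)^{-2d}\eta\ \text{ at }\varphi_{\beta'}(\tau),
\qquad
\sigma^*(d\tau)^{\otimes d}=(c\tau+e)^{-2d}(d\tau)^{\otimes d}.
\end{equation}
Taking $\sigma\in\Delta$ and $\beta'=\beta$, we see that
$\eta\mapsto(d\tau)^{\otimes d}$ descends to an isomorphism
$f^*K_Y\simeq K_V^{\otimes d}$ over $\Delta\backslash\HH$.

By \eqref{eq:move} and \eqref{eq:factor}, this isomorphism is given by the
same rule in the above coordinates at any cusp. There $\eta$ generates
$K_Y+D$. Also $d\tau$ is a constant multiple of $dq/q$, so it generates
$K_V(\mathrm{cusps})$. Hence
$f^*(K_Y+D)\simeq K_V(\mathrm{cusps})^{\otimes d}$ on $V$.
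\end{proof}

Since \eqref{eq:conj} concerns the genus of the image, we need the following.

\begin{lemma}\label{lem:birational}
The morphism $f$ is birational onto its image.
\end{lemma}

\begin{proof}
Suppose not. Then for uncountably many $\tau\in\HH$ there are
$\tau'\notin\Delta\tau$ and $\delta\in\Gamma$ with
$\delta\varphi_\beta(\tau)=\varphi_\beta(\tau')$. Since $\Gamma$ is
countable, one $\delta$ serves for uncountably many $\tau$. The disc
$\varphi_\beta(\HH)$ is the intersection of $\Omega$ with an affine line. The
identity theorem, applied to $\delta$ and $\delta^{-1}$, shows that $\delta$
maps this disc onto itself. It suffices to prove that
$M=M_\beta^{-1}\delta M_\beta$ lies in $\SL_2(\R)$. Indeed, then $M\in\Delta$
and $\tau'=M\tau$, a contradiction.

The matrix $M$ preserves the disc $\{\tau\one\}$ and acts on it as some
$\sigma=\smat abce\in\SL_2(\R)$. Write $\sigma^{-1}M=\smat P Q U{U'}$. Then
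$P\tau+Q=\tau(U\tau+U')$ for all $\tau$. So $Q=U=0$ and $P=U'=:\kappa$, where
$\kappa\in R_\R$ satisfies $\kappa\kappa^*=\one$. Thus
\[
M=\begin{pmatrix}a\kappa&b\kappa\\c\kappa&e\kappa\end{pmatrix}.
\]
The entries of $M$ lie in $R[1/p]$, and $M\equiv1\pmod n$.

Consider a component $\kappa_i$. The trace of $a\kappa_i$ is congruent to $2$
modulo $n$, so $\kappa_i$ has nonzero trace. In type (H) we have
$\kappa_i\in\{\pm1\}^2\subset\R^2$, and so $\kappa_i=\pm\one$.

In type (S), $\kappa_i$ is an orthogonal matrix of nonzero trace, hence a
rotation. The rotation
\[
\kappa_i^2=(a\kappa_i)(e\kappa_i)-(b\kappa_i)(c\kappa_i)=\smat xy{-y}x
\]
has $x,y\in\Z[1/p]$, $x^2+y^2=1$ and $x\equiv1\pmod n$. As $-1$ is not a
square modulo $p$, the numbers $x,y$ are integers. So $x=1$ and $y=0$, and
again $\kappa_i=\pm\one$.

Finally, $a\kappa_i\equiv1\pmod n$ for all $i$, and $n\ge3$. So the signs
agree, and $M=\pm\sigma$.
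\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Write $C_{p,\beta}=f(V)\subset Y$. By Proposition~\ref{prop:degree} and
Lemma~\ref{lem:birational},
\begin{equation}\label{eq:excess}
K_Y\cdot C_{p,\beta}-d\,\chi(C_{p,\beta})=ks .
\end{equation}
By \eqref{eq:count} and Lemma~\ref{lem:group}, the genus $g$ of
$C_{p,\beta}$ and the number $s$ satisfy
\[
g\asymp p^2,\ \ s\asymp p\quad(k=1),\qquad\qquad
g\asymp p^3,\ \ s\asymp p^2\quad(k\ge2).
\]
The implied constants depend only on $n$. Thus $s\asymp g^\theta$. The curve
$C_{p,\beta}$ depends only on $p$ and the class of $\beta$ modulo
$np\Lambda$. So there are finitely many curves for each $p$. By Dirichlet's
theorem there are infinitely many primes $p\equiv3\pmod{20}$.

\begin{lemma}\label{lem:dense}
The curves $C_{p,\beta}$ are Zariski dense in $Y$.
\end{lemma}

\begin{proof}
We first show that the points $\beta/p$, with $\beta$ $p$-good, are dense in
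$\Lambda_\R$. Fix $0<\eps<1$, and restrict each coordinate of $\beta$ to an
interval of length $\eps p$. It is enough to find a $p$-good $\beta$ under
this restriction when $p$ is large.

In type (H), the characteristic polynomial of $x+y\omega$ has discriminant
$5y^2$. It is irreducible modulo $p$ whenever $p\nmid y$.

In type (S), the characteristic polynomial of $\smat xyyw$ has discriminant
$(x-w)^2+4y^2$. Fix $w$, and fix $y$ prime to $p$. The discriminant is then a
separable quadratic polynomial in $x$ modulo $p$. By the
P\'olya--Vinogradov--Weil bound \cite[Ch.~11--12]{IK}, the sum of its
Legendre symbols over an interval of length at most $p$ is
$O(\sqrt p\log p)$. So for large $p$ it takes a nonsquare value in the
prescribed interval.

If $k\ge2$, the first block has type (H). Changing its coordinate $x$ by $1$
if necessary, we make the traces of $\beta_1$ and $\beta_2$ differ modulo
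$p$. This proves the density claim.

Now let $Z\subset Y$ be a closed subset containing all the curves. Its
preimage in $\Omega$ is a closed analytic set containing the points
$\varphi_\beta(p\sqrt{-1})=\beta/p+\sqrt{-1}\,\one$. It therefore contains
$\Lambda_\R+\sqrt{-1}\,\one$. A germ of holomorphic function that vanishes on
this translate of $\Lambda_\R$ is zero. So $Z$ has an interior point, and
$Z=Y$.
\end{proof}

Let $X\to Y$ be the universal cover. It is finite by Lemma~\ref{lem:ample}.
So $X$ is smooth, projective and simply connected, and $K_X$ is ample. Let
$(C_j)$ enumerate the irreducible components of the preimages of the curves
$C_{p,\beta}$. They are Zariski dense by Lemma~\ref{lem:dense}.

If $C_j$ lies over $C_{p,\beta}$, the induced map of normalizations is
\'etale, of some degree $r\le|\pi_1(Y)|$. Both the canonical degree and
$\chi$ are multiplied by $r$. Hence $g(C_j)\to\infty$, and by
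\eqref{eq:excess}
\[
K_X\cdot C_j-d\,\chi(C_j)=rks\asymp g(C_j)^\theta .
\]
A proper closed subset of $X$ fails to contain infinitely many of the $C_j$.
So $A=d$ is not admissible. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
These varieties do have admissible constants, arbitrarily close to $d$ when
$n$ is large. Let $C\subset Y$ be a curve not contained in $D$, and let $s$
be the number of points of $\widetilde C$ over $D$. The inequality
$(K_Y+D)\cdot C\le d(\chi(C)+s)$ follows by applying, block by block, the
corresponding inequalities of Kim \cite{Kim} for Siegel varieties and of
Rousseau and Touzet \cite{RT} for Hilbert modular varieties. Since
$s\le D\cdot C$, we get $K_Y\cdot C\le d\,\chi(C)+(d-1)D\cdot C$.

Fix $t>d$. For large $n$ the class $K_Y+D-tD$ is nef, by the proof of
Lemma~\ref{lem:ample} and \cite[Theorem~0.2]{Hulek}. Then
$D\cdot C\le K_Y\cdot C/(t-1)$, and so
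$K_Y\cdot C\le d\,\frac{t-1}{t-d}\,\chi(C)$. The same bound holds on $X$
outside the preimage of $D$.
\end{remark}

\section{Proofs of Theorems \ref{thm:slow} and \ref{thm:gon}}\label{sec:klein}

Let $S=\Pi\backslash\HH$ be the Klein quartic. It has genus $3$ and gonality
$3$, and it admits a nonconstant morphism $h:S\to E$ to an elliptic curve.
The torsion free group $\Pi$ is arithmetic. It comes from a quaternion
algebra $\mathcal A$ over $\Q(\cos\frac{2\pi}7)$ that is split at exactly one
real place. See \cite{Elk} for these facts.

The split place embeds $\mathcal A$ densely in $\mathrm M_2(\R)$. So the
group $\mathcal A^+$ of elements of positive determinant is dense in
$\GL_2^+(\R)$. It commensurates $\Pi$.

For $\alpha_2,\dots,\alpha_r\in\mathcal A^+$, let
$T(\alpha_2,\dots,\alpha_r)\subset S^r$ be the image of the map
$\tau\mapsto(\tau,\alpha_2\tau,\dots,\alpha_r\tau)$. We call these
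\emph{Hecke curves}; they are curves of the kind used in \cite{ACG}. They
have the following properties.

\begin{itemize}
\item[(a)] \emph{The normalization of a Hecke curve $T\subset S^r$ is \'etale
over each factor, so $K_{S^r}\cdot T=r\chi(T)$.} Indeed, it is dominated by
the compact curve $(\Pi\cap\bigcap_i\alpha_i^{-1}\Pi\alpha_i)\backslash\HH$,
which is \'etale over each factor.
\item[(b)] \emph{Only finitely many Hecke curves in $S^r$ have a given
genus.} Indeed, $S$ has finitely many \'etale covers of a given degree. By de
Franchis's theorem, each has finitely many nonconstant maps to $S$.
\item[(c)] \emph{The Hecke curves are dense in $S^r$. Those with a fixed
$\alpha_2$ are dense in $T(\alpha_2)\times S^{r-2}$.} Indeed, every orbit of
$\mathcal A^+$ in $\HH$ is dense.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
By density, $\mathcal A^+$ contains an element $\alpha$ with nonreal
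eigenvalues $\xi,\bar\xi$. It fixes a point $\tau_0\in\HH$. The elements
$j+\alpha\in\mathcal A^+$, for $j\in\Z$, also fix $\tau_0$. With the
eigenvalues suitably ordered, their derivatives at $\tau_0$ are
$(j+\bar\xi)/(j+\xi)$, and these are pairwise distinct. Let $o\in S^2$ be the
image of $(\tau_0,\tau_0)$. A curve has finitely many branches at $o$. So
infinitely many distinct Hecke curves in $S^2$ pass through $o$.

Let $X=\mathrm{Bl}_o(S^2)\times S^{d-2}$, with blow-down $\pi:X\to S^d$ and
exceptional divisor $F$. Then $X$ is of general type, and
$K_X=\pi^*K_{S^d}+F$.

Fix a Hecke curve $T=T(\alpha_2)$ through $o$, and let $T'$ be its strict
transform in $\mathrm{Bl}_o(S^2)$. Let $C\subset X$ be the strict transform
of any $T(\alpha_2,\alpha_3,\dots,\alpha_d)$. By (a), the map
$\widetilde C\to\widetilde T$ is \'etale, so its degree is $\chi(C)/\chi(T)$.
Hence $F\cdot C=\operatorname{mult}_o(T)\,\chi(C)/\chi(T)$, and
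\[
K_X\cdot C\ \ge\ \Bigl(d+\frac1{\chi(T)}\Bigr)\chi(C).
\]
Since $T$ is fixed and $\psi(g)=o(g)$, property (b) shows that all but
finitely many of these curves satisfy the inequality of the theorem.

By (c), these curves are Zariski dense in $T'\times S^{d-2}$. That variety is
irreducible of dimension $d-1\ge2$, so they remain dense after finitely many
are removed. Thus the Zariski closure of the union of the curves in the
theorem contains $T'\times S^{d-2}$. As $T$ varies we get infinitely many
distinct prime divisors, so the closure is $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gon}]
Let $X=S^{d-1}\times S$. Fix a Hecke curve $T\subset S^{d-1}$, and let
$u:\widetilde T\to E$ be the first projection followed by $h$. For an integer
$\ell\ge1$, choose an irreducible component of
\[
\{(x,y)\in\widetilde T\times S: u(x)=[\ell]\,h(y)\}.
\]
It dominates both factors. It therefore maps birationally onto a curve
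$C_\ell\subset T\times S$.

Let $a_\ell$ and $b_\ell$ be the degrees of $\widetilde C_\ell$ over
$\widetilde T$ and over $S$. Then
\[
1\le b_\ell\le\deg u,\qquad a_\ell\deg u=b_\ell\,\ell^2\deg h .
\]
So $\gon(C_\ell)\le3\deg u$. Also $a_\ell\to\infty$, and hence
$\chi(C_\ell)\ge a_\ell\chi(T)\to\infty$.

The map $\widetilde C_\ell\to\widetilde T$ is a component of the normalized
base change of $[\ell]\circ h$, and $[\ell]$ is \'etale. So it ramifies only
at points lying over ramification points of $h$, with index at most $\deg h$.
The map $h$ has at most $\chi(S)=4$ ramification points. Thus the total
ramification of $\widetilde C_\ell\to\widetilde T$ is at most
$\rho=4\deg u\deg h$, which does not depend on $\ell$. By (a) and the
Riemann--Hurwitz formula,
\[
K_X\cdot C_\ell\ \ge\ (d-1)\,a_\ell\,\chi(T)\ \ge\
(d-1)\bigl(\chi(C_\ell)-\rho\bigr).
\]
Hence $C_\ell$ satisfies both conditions of the theorem for all large $\ell$.
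These are infinitely many distinct curves, so they are Zariski dense in the
irreducible surface $T\times S$. By (c), the surfaces $T\times S$ are Zariski
dense in $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr} D.~Abramovich, \emph{A linear lower bound on the gonality of
modular curves}, Internat. Math. Res. Notices (1996), no.~20, 1005--1011.

\bibitem{AMRT} A.~Ash, D.~Mumford, M.~Rapoport, Y.-S.~Tai, \emph{Smooth
compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ.
Press, 2010.

\bibitem{ACG} P.~Autissier, A.~Chambert-Loir, C.~Gasbarri, \emph{On the
canonical degrees of curves in varieties of general type}, Geom. Funct. Anal.
\textbf{22} (2012); arXiv:1003.3804.

\bibitem{CR} C.~Ciliberto, X.~Roulleau, \emph{On finiteness of curves with
high canonical degree on a surface}, Geom. Dedicata (2016); arXiv:1406.7478.

\bibitem{Elk} N.~Elkies, \emph{The Klein quartic in number theory}, in: The
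Eightfold Way, MSRI Publ. \textbf{35}, Cambridge Univ. Press, 1999.

\bibitem{vdG} G.~van der Geer, \emph{Hilbert modular surfaces}, Springer,
1988.

\bibitem{HZ} F.~Hirzebruch, D.~Zagier, \emph{Intersection numbers of curves
on Hilbert modular surfaces and modular forms of Nebentypus}, Invent. Math.
\textbf{36} (1976), 57--113.

\bibitem{Hulek} K.~Hulek, \emph{Nef divisors on moduli spaces of abelian
varieties}, in: Complex Analysis and Algebraic Geometry, de Gruyter, 2000;
arXiv:alg-geom/9708016.

\bibitem{IK} H.~Iwaniec, E.~Kowalski, \emph{Analytic number theory}, Amer.
Math. Soc., 2004.

\bibitem{Kim} M.~Kim, \emph{ABC inequalities for some moduli spaces of
log-general type}, Math. Res. Lett. \textbf{5} (1998), 517--522.

\bibitem{Levin} A.~Levin, \emph{The exceptional set in Vojta's conjecture for
algebraic points of bounded degree}, Proc. Amer. Math. Soc. \textbf{140}
(2012); arXiv:1011.6561.

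\bibitem{LMW} A.~Levin, D.~McKinnon, J.~Winkelmann, \emph{On the error terms
and exceptional sets in conjectural second main theorems}, Q. J. Math.
\textbf{59} (2008), 487--498.

\bibitem{Mar} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie
groups}, Springer, 1991.

\bibitem{Miy} Y.~Miyaoka, \emph{The orbibundle Miyaoka--Yau--Sakai inequality
and an effective Bogomolov--McQuillan theorem}, Publ. RIMS \textbf{44}
(2008), 403--417.

\bibitem{RT} E.~Rousseau, F.~Touzet, \emph{Curves in Hilbert modular
varieties}, Asian J. Math. \textbf{22} (2018); arXiv:1501.03261.

\bibitem{V87} P.~Vojta, \emph{Diophantine approximations and value
distribution theory}, Lecture Notes in Math. \textbf{1239}, Springer, 1987.

\bibitem{V98} P.~Vojta, \emph{A more general abc conjecture}, Internat. Math.
Res. Notices (1998), no.~21, 1103--1116.

\end{thebibliography}

\end{document}
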